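\documentclass{amsart}
\usepackage{amssymb,amsmath,bm}
\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\be}{\bm e}
\newcommand{\bff}{\bm f}
\newcommand{\bg}{\bm g}
\newcommand{\bv}{\bm v}
\newcommand{\bw}{\bm w}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bz}{\bm z}

\begin{document}

\title[Primitive representations by universal forms]{Primitive representations of integers by universal quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a positive integer an {\it exception} of a positive definite, classically integral quadratic form if the form does not represent it primitively. Ju, Kim, Kim, Kim, and Oh found the exceptions of $152$ of the $204$ universal quaternary forms, and showed that $107$ of them have none. In this article, we treat all universal forms. We determine the exceptions of the other $52$ quaternary forms. We prove that every exception of a universal quinary form is smaller than its discriminant, and this bound is optimal. In any rank at least $5$, we show that the exceptions lie in one of $13$ arithmetic progressions, apart from a few integers up to $68$. In each residue class modulo $4$ they form an initial segment of the progression, followed by a set of at most logarithmic size. The logarithmic bound is also optimal.
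\end{abstract}

\maketitle

\section{Introduction}

Consider a positive definite quadratic form
$$
f(x_1,\dots,x_k)=\sum_{i,j=1}^k f_{ij}x_ix_j \quad (f_{ij}=f_{ji}\in\z).
$$
It is {\it universal} if it takes every positive integer as a value on $\z^k$. It represents $n$ {\it primitively} if it takes the value $n$ at a point with coprime coordinates. A positive integer that is not primitively represented will be called an {\it exception} of $f$, and a form without exceptions is {\it primitively universal}. For instance, the sum of four squares is universal, and its exceptions are the multiples of $8$. By the work of Conway, Schneeberger, and Bhargava \cite{b}, universality is decided by the integers up to $15$, and the universal quaternary forms fall into $204$ classes.

Primitive representations by these forms were first examined by Budarina \cite{bu}. Earnest, Kim, and Meyer \cite{ekm} classified the diagonal quaternary forms that are {\it strictly regular}, that is, whose exceptions all come from local obstructions. Earnest and Gunawardana showed in \cite{eg} that exactly $152$ of the $204$ forms have finitely many exceptions, and in \cite{eg0} that every universal form of rank at least $5$ has finitely many. Ju, Kim, Kim, Kim, and Oh \cite{ju} then proved that $107$ of the $152$ forms are primitively universal, and listed the exceptions of the other $45$.

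In this article, we extend the theorem of \cite{ju} to all universal forms. First, we determine the exceptions of the remaining $52$ quaternary forms (Theorem \ref{quat} and Table \ref{tab}). In each case they consist of one of $13$ arithmetic progressions and at most two further integers. The strictly regular diagonal entries of the table are already covered by \cite{ekm}. It follows that exactly $146$ universal quaternary forms are strictly regular. We also deduce that a positive integer is primitively represented by all universal forms, of all ranks, if and only if it is divisible by none of $4$, $9$, $25$, and $49$.

Second, we prove that {\it a universal quinary form of discriminant $D$ primitively represents every integer $n\ge D$} (Theorem \ref{quin}). For infinitely many such forms, $D-1$ is an exception.

Third, we describe the exceptions of any universal form of rank at least $5$ in terms of its fifth successive minimum $\mu$ (Theorem \ref{all}). They are less than $108\mu$, and apart from a few integers up to $68$ they lie in one of the $13$ progressions. In each residue class modulo $4$, they consist of an initial segment of the progression, which ends between $\mu-O(1)$ and $16\mu+O(1)$, and of $O(\log 2\mu)$ later terms. One might hope that the later terms never occur, but we show that both the factor $16$ and the logarithm are attained. We do not claim that the constant $108$ is optimal.

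As in \cite{b} and \cite{ju}, the proofs rest on ternary sublattices of class number one. The difference is that we use all cosets of such a sublattice, not only its sum with the orthogonal complement. No machine computation is needed beyond the results we quote.

We use the language of lattices, for which we refer to \cite{om}. All $\z$-lattices are positive definite, with bilinear map $B$, norm $Q(\bx)=B(\bx,\bx)$, discriminant $dL$, and dual $L^\#$. A lattice is integral if $B(L,L)\subset\z$, and universal lattices are understood to be integral. We write $L_p=L\otimes\z_p$, and $L^{(a)}$ for $L$ with $Q$ multiplied by $a$. Following \cite{ju}, we denote the set of exceptions of $L$ by $E(L^*)$, and we abbreviate
$$
x^2+ay^2+bz^2+cw^2+dzw+eyw+fyz
$$
to $(a,b,c,d,e,f)$. If $M$ is a primitive sublattice of $L$, then $E(L^*)\subset E(M^*)$.

The set of positive integers congruent to $r$ modulo $u$ is denoted by $A_{u,r}$. Let $\overline S$ be the set of sums of three squares in $\z_2$, and let $S$ be the set of positive integers in $\overline S$. The other positive integers are those of the form $4^j(8l+7)$, and we call them {\it bad}. We often use the fact that an integer $k\ge-1$ with $k\equiv1,2,3,5,6\Mod 8$ lies in $S$.

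\section{Layers over a ternary core lattice}

By a {\it core} we mean one of the following lattices $T_\delta$, where $\delta$ is the discriminant:
\begin{equation}\label{cores}
\begin{array}{ll}
T_1=\langle1,1,1\rangle,\ \ T_9=\langle1\rangle\perp\left(\begin{smallmatrix}2&1\\1&5\end{smallmatrix}\right), & E(T_\delta^*)=A_{4,0}\cup A_{8,7},\\
T_2=\langle1,1,2\rangle, & E(T_2^*)=A_{8,0}\cup A_{16,14},\\
T_4=\langle1,2,2\rangle, & E(T_4^*)=A_{8,7}\cup A_{16,0}\cup A_{16,12},\\
T_6=\langle1,2,3\rangle, & E(T_6^*)=A_{8,0}\cup A_{16,10},\\
T_8=\langle1,2,4\rangle, & E(T_8^*)=A_{16,14}\cup A_{32,0}\cup A_{32,24},\\
T_{10}=\langle1,2,5\rangle, & E(T_{10}^*)=A_{8,4}\cup A_{25,0}\cup A_{25,10}\cup A_{25,15}.
\end{array}
\end{equation}
These lattices have class number one (see \cite{b}), so their exceptions are given by a local computation \cite[102:5]{om}. The progressions modulo $25$ are obstructed over $\z_5$, and all the others over $\z_2$.

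Let $L$ be an integral lattice having $N=T_\delta$ as a primitive sublattice, and let $K$ be the projection of $L$ onto $(\q N)^\perp$. For $\bff\in K$, the {\it layer} $L(\bff)$ is the set of vectors $\by+\bff\in L$ with $\by\in\q N$. We define $L_p(\bff)$ in the same way. The vectors $\by$ that occur form a class $\varphi(\bff)\in N^\#/N$. The map $\varphi$ is a homomorphism, and
\begin{equation}\label{glue}
B(\bff,\bff')\equiv-B(\varphi(\bff),\varphi(\bff'))\Mod{\z},\qquad dK=dL/\delta.
\end{equation}
In particular, $K^{(\delta)}$ is integral. When $\delta=4$, let $\beta$ be the class of $(0,\frac12,\frac12)$. When $\delta=8$, let $\alpha$ and $\beta$ be the classes of $(0,\frac12,0)$ and $(0,0,\frac12)$.

The next lemma combines the proof of \cite[102:5]{om} with the usual gluing of isometries, as in \cite{ni}.

\begin{lem}\label{layer}
Let $\bff\in K$, and let $n$ be an integer with $s=n-Q(\bff)>0$. If $\delta=10$, assume that $\bff\notin5K$ or $25\nmid n$. Then $L(\bff)$ contains a primitive vector of norm $n$ if and only if $L_2(\bff)$ does and, when $\delta=10$, the number $10s$ is not a square in $\q_5$.
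\end{lem}

\begin{proof}
Let $p$ be odd. Unless $(\delta,p)=(10,5)$, the lattice $N_p$ contains a unimodular hyperbolic plane. This plane splits $L_p$ and represents all of $\z_p$ primitively, so $L_p(\bff)$ contains a primitive vector of norm $n$. Let $(\delta,p)=(10,5)$. Any vector of norm $n$ in $L_5(\bff)$ is primitive by our assumption. If the $5$-part of $\varphi(\bff)$ is zero, such a vector exists exactly when $10s$ is not a square. Otherwise $10s\equiv\pm2\Mod5$, and such a vector exists because $5z^2+2bz$ maps $\z_5$ onto itself for any unit $b$.

It remains to pass from primitive vectors $\by_p+\bff\in L_p(\bff)$ of norm $n$, given for all $p$, to a global one. By the Hasse--Minkowski theorem, some $\bz\in\q N$ has norm $s$. Let $\Pi$ be a finite set of primes, containing those dividing $2\delta$, outside which $s$ is a unit and $\bz\in N_p$. For $p\in\Pi$, choose an isometry $\sigma_p$ of $\q_pN$ with $\sigma_p\by_p=\bz$. The lattice with localizations $\sigma_pN_p$ for $p\in\Pi$ and $N_p$ elsewhere is in the genus of $N$, so an isometry $\tau$ carries it onto $N$. The maps $\tau\sigma_p\in O(N_p)$ induce an automorphism of $N^\#/N$ preserving $B$ modulo $\z$.

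Every such automorphism is induced by $O(N)$. Indeed, for $\delta\ne4,8$ the group is cyclic, and $u^2\equiv1\Mod\delta$ forces $u\equiv\pm1$. For $\delta=4$, the only nontrivial automorphism interchanges two coordinates. For $\delta=8$, the classes of norm $\frac14$ modulo $\z$ are $\pm(0,0,\frac14)$, and their orthogonal complement is $\{0,\alpha\}$, so the automorphism is $\pm1$.

We may therefore choose $\tau$ so that each $\tau\sigma_p$ acts trivially on $N_p^\#/N_p$. Extended by the identity on $K$, it then preserves $L_p$. Hence $\tau\bz+\bff$ is a primitive vector of $L_p$ for $p\in\Pi$. The same holds for $p\notin\Pi$, where $N_p$ is unimodular and $s$ is a unit.
\end{proof}

For $\gamma\in N^\#/N$, let $V(\gamma)$ be the set of norms of the coset $N_2+\gamma$.

\begin{lem}\label{dyadic}
Let $\bff\in K$, $n\in\z$, and $s=n-Q(\bff)$.
\begin{itemize}
\item[(i)] Let $\bff\notin2K$. Then $L_2(\bff)$ contains a primitive vector of norm $n$ if and only if $s\in V(\varphi(\bff))$. For $\delta=1,2,6,9$ this means $\delta s\in\overline S$, and for $\delta=10$ it means $10s\not\equiv3\Mod8$. For $\delta=4,8$ it always holds if $\delta s\equiv2\Mod4$, and the remaining classes have the following sets of norms:
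$$
\begin{array}{lll}
\delta=4: & V(0)=\overline S, & V(\beta)=\{s\in\z_2: s\equiv1,2\Mod4\},\\
\delta=8: & V(0)=\{s\in\z_2:2s\in\overline S\}, & V(\beta)=\{s\in\z_2:s\not\equiv0,6\Mod8\},\\
& V(\alpha)=\{s:2s\equiv1,3\Mod8\}, & V(\alpha+\beta)=\{s:2s\equiv3,5\Mod8\}.
\end{array}
$$
\item[(ii)] If $\gamma\ne\varphi(\bff)$, $2\gamma=2\varphi(\bff)=0$, and $n/4-Q(\bff)\in V(\gamma)$, then $L_2(2\bff)$ contains a primitive vector of norm $n$.
\item[(iii)] If $\varphi(\bff)$ has odd order, then $L_2(2\bff)$ contains a primitive vector of norm $n$ if and only if $N_2$ represents $n-4Q(\bff)$ primitively.
\item[(iv)] If $\delta=10$ and $\varphi(\bff)$ has even order, then $L_2(2\bff)$ contains a primitive vector of norm $n$ if and only if $n-4Q(\bff)\not\equiv2\Mod8$.
\end{itemize}
\end{lem}

\begin{proof}
In (i), every vector of the layer is primitive. The lattice $(N_2^\#)^{(\delta)}$ is $\langle1,1,1\rangle$ for $\delta=1,9$ and $\langle1,2,2\rangle$ for $\delta=2,6$. Both have $\overline S$ as their set of norms, and for $\delta=2,6$ the parity of the norm determines the class modulo $N_2$. The other descriptions follow from \eqref{cores} and the fact that $z^2+z$ and $2z^2+z$ map $\z_2$ onto $2\z_2$ and $\z_2$.

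A vector $\by+2\bff\in L_2$ is imprimitive exactly when $\by/2\in N_2+\varphi(\bff)$. This gives (ii) and (iii). In (iv), it means $\by\equiv(0,1,0)\Mod2$, which forces $Q(\by)\equiv2\Mod4$. Now $\langle1,2,5\rangle$ represents all of $\z_2$. It takes every value congruent to $6$ modulo $8$ at some $\by\equiv(1,0,1)$, and it takes values congruent to $2$ modulo $8$ only at $\by\equiv(0,1,0)$.
\end{proof}

\section{The remaining universal quaternary quadratic forms}

We use the main theorem of \cite{ju} in the following form. Of the $152$ universal quaternary lattices $M$ with $E(M^*)$ finite, $107$ have no exception. Each of the other $45$ has $E(M^*)\subset\{4,8,12,24,25,68\}$ and satisfies one of the following, where the cores are contained primitively:
\begin{equation}\label{45}
\begin{array}{l}
M\supset T_1\text{ or }T_9,\quad 8\nmid dM,\quad E(M^*)=\{4\};\\
M\supset T_2\text{ or }T_6,\quad 32\nmid dM,\quad E(M^*)=\{8\};\\
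M=T_8\perp\langle10\rangle,\quad E(M^*)=\{24\};\\
M\supset T_{10}.
\end{array}
\end{equation}
Deleting these $152$ lattices from the list in \cite{b} leaves the $52$ lattices of Table \ref{tab}. (The form $Q_{26}^1$ of \cite{ju} is $\langle1,1,2,13\rangle$. Our two entries with $c=2$ appear in \cite{b} as $(2,2,4,0,0,2)$ and $(2,2,2,2,2,0)$.)

\begin{thm}\label{quat}
For each lattice $M$ in Table \ref{tab}, the set $E(M^*)$ consists of the progression $P$ and the sporadic integers in the same line. No element of $P$ is primitively represented by $M_p$, where $p$ is the prime dividing the modulus of $P$.
\end{thm}

\begin{proof}
Put $d=dM$. If the table assigns a core $N$ to $M$, then $K=\z\bff$ with $Q(\bff)=d/\delta$, and we call $M(t\bff)$ layer $t$. We say that a layer {\it works} if it contains a primitive vector of norm $n$. This is decided by Lemmas \ref{layer} and \ref{dyadic}. We may assume that $n\in E(N^*)$.

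\smallskip
{\it Case 1: $\delta=1,2,6,9$.} First let $\delta$ be even and $d$ odd, so that $d\equiv1\Mod8$. Then $M_2$ is odd unimodular of square discriminant and contains an anisotropic ternary lattice. Hence $M_2\simeq\langle1,1,1,1\rangle$, which excludes $A_{8,0}$. For the other $n\in E(N^*)$, the integer $\delta n-d$ is positive and congruent to $3$ modulo $8$, so layer $1$ works.

In the other cases $\varphi(\bff)$ has odd order. Put $(m,b)=(\delta n,d)$ for odd $\delta$, and $(m,b)=(\delta n/4,d/4)$ for even $\delta$. Then $m\equiv0,4,7\Mod8$, and $m$ is divisible by the odd part of $\delta$. The dyadic condition for an odd layer $t$ is $m-bt^2\in\overline S$. If $4\mid m$, no even layer works over $\z_2$, by Lemma \ref{dyadic}(iii).

Suppose that $b\equiv1\Mod4$. The class $m\equiv b-1\Mod8$, which corresponds to $P$, is excluded over $\z_2$. For the other $m$, we have $m-b\equiv2,3,6\Mod8$. This integer is positive except when $(\delta,d,n)=(9,49,4)$.

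Otherwise $b=4u$, where $u\in\{1,3\}$ if $\delta\ne9$ and $u\in\{9,13\}$ if $\delta=9$. If $m\equiv7\Mod8$, then $m-b\in S$. Let $m=4k$. The class $k\equiv u-1\Mod8$, which corresponds to $P$, is excluded over $\z_2$, and $k-u\in S$ for all other even $k$. Let $k>u$ be odd. If $k-u\notin S$, then $k-u\in A_{32,28}\cup A_{16,0}$, so $k-9u\equiv4,8\Mod{16}$. Moreover $k-u\ge28$, and $k-u\ge112$ if $\delta=9$, since $9\mid k$ rules out $28$, $60$, and $92$. Thus $k-9u\in S$ and layer $3$ works. If $k\le u$ is odd, then either $\delta\ne9$ and $\bff$ itself is a primitive vector of $M$ of norm $n$, or $\delta=9$ and $n=4$.

For $\delta=9$ and $d=36,49,52$, the integer $4$ is indeed an exception: we have $Q(\bff)\ge4$, and $\bff\notin M$ when $d=36$.

\smallskip
{\it Case 2: $\delta=4$.} Here $Q(\bff)=5$ and $\varphi(\bff)=\beta$. Layer $1$ works for $n\in A_{8,7}$, but not for $n=12<Q(2\bff)$. If $12<n\in A_{16,12}\cup A_{32,0}$, then $n/4-5\in S$, so layer $2$ works.

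The lattice $M$ is the sublattice $y+z\equiv w\Mod2$ of $\langle1,1,1,5\rangle$. A vector of $M_2$ with norm divisible by $4$ has even coordinates, since they cannot all be odd. If the norm is in $A_{32,16}$, then Case 1, applied to half the vector, shows that the coordinates are divisible by $4$. So the vector lies in $2M_2$.

\smallskip
{\it Case 3: $\delta=8$.} For $T_8\perp\langle2\rangle$ and $T_8\perp\langle8\rangle$, we have $2(n-Q(\bff))\in S$ whenever $n\notin P$. Their sublattices of vectors of even norm are $\langle1,1,2,2\rangle^{(2)}$ and $\langle1,2,2,4\rangle^{(2)}$. Starting from Case 1, this excludes $A_{32,0}$ and then $A_{64,0}$.

For $d=80$, we have $Q(\bff)=10$ and $\varphi(\bff)=\beta$. Layer $1$ works for $n\in A_{16,14}$, and no odd layer works over $\z_2$ if $8\mid n$. In particular, $24$ is an exception. If $24<n\in A_{32,24}\cup A_{64,0}$, then $2(n/4-10)\in S$, so layer $2$ works. Finally, $M$ is the sublattice $z\equiv w\Mod2$ of $\langle1,2,1,10\rangle$, and a vector with norm in $A_{64,32}$ and even $w$ has even coordinates. As in Case 2, it lies in $2M_2$.

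For the other $14$ lattices, $u=2Q(\bff)=d/4$ is odd. Either $\varphi(\bff)=\alpha$ and $u\equiv1,3\Mod8$, or $\varphi(\bff)=\alpha+\beta$ and $u\equiv1,7\Mod8$. Since $u\le27$, layer $1$ works for $n\in A_{16,14}$. Let $n\in A_{32,0}\cup A_{32,24}$. Then no odd layer works over $\z_2$. Neither does a layer $4t$, because $n-8ut^2\equiv0,24\Mod{32}$ when $n\in P$, which is the only case in which we need this. In a layer $2t$ with $t$ odd, a vector of norm $n$ is $2\by+2t\bff$, where $\by$ lies in the class $\alpha$ or $\alpha+\beta$ and $2Q(\by)\equiv n/2-u\Mod8$. It is primitive exactly when this class differs from $\varphi(\bff)$. By Lemma \ref{dyadic}, this is possible exactly when
$$
u\equiv1\Mod8\text{ and }n\in A_{32,24},\qquad\text{or}\qquad u\equiv3\Mod4\text{ and }n\in A_{32,0},
$$
that is, when $n\notin P$. Such an $n$ is therefore an exception if and only if $n<Q(2\bff)=2u$. This gives the sporadic integers $24$ and $32$.

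\smallskip
{\it Case 4: $\delta=10$.} Put $W_t=10n-dt^2$. If $5\nmid t$ or $25\nmid n$, then layer $t$ works provided that $W_t$ is positive, is not a square in $\q_5$, and meets the dyadic condition. For odd $t$ this condition is $W_t\not\equiv3\Mod8$. For even $t$ it is vacuous if $4\nmid n$, since $N_2$ represents all of $\z_2$.

Let $d=53,77,85,93$. Parts (i), (iv), and (iii) of Lemma \ref{dyadic} exclude $A_{8,4}$ from all layers. For the other $n$ we have $5\mid n$, so neither $W_1$ nor $W_2$ is a square in $\q_5$. Layer $1$ works if $4\nmid n$. If $8\mid n$, then $n\ge40$ and layer $2$ works.

Let $d=25,100$. Then $M_5\simeq\langle1,2,5,10\rangle$, which excludes $A_{25,0}$. If $5\nmid n$, then layer $1$ works unless $(d,n)=(100,4)$. Let $n=5\nu$ with $5\nmid\nu$. Then $W_t/25\equiv\pm2\Mod5$ if
$$
dt^2/25\equiv1\text{ and }\nu\equiv2,4,\qquad\text{or}\qquad dt^2/25\equiv4\text{ and }\nu\equiv1,3\Mod5.
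$$
For $d=25$, choose such a $t$ from $\{2,4\}$ if $n\equiv2\Mod4$, and from $\{1,3\}$ otherwise. This leaves only $n=10,15$, which are squarefree and so are not exceptions. For $d=100$, choose $t\in\{1,3\}$. This leaves $10$, $20$, $35$, $60$, and $85$. Three of these are squarefree, and $60=2\cdot5^2+10$. The integers $4$ and $20$ are exceptions, since they lie in $E(N^*)$ and $N$ does not represent $10$.

\smallskip
{\it Case 5: no core is assigned.} Here $M_p\simeq\langle1,1,p,p\rangle$ with $p=3$ or $7$, which excludes $A_{p^2,0}$. The lattice $\langle1,1,3\rangle$ has class number one, and its exceptions are $A_{9,0}\cup A_{9,6}$. It represents $n-3$ for $n\in A_{9,6}$, and this settles $\langle1,1,3,3\rangle$.

For $p=7$, put $\pi=(1+\sqrt{-7})/2$. Then $M$ is the form $|\xi|^2+2|\eta|^2$ with $\xi\in\z[\sqrt{-7}]$ and $\eta\in\z[\pi]$. Let $n=2^jk$ with $k$ odd and $49\nmid k$. The form $|\xi|^2+|\zeta|^2$ on $\z[\pi]^2$ is the norm form of a maximal order in the definite quaternion algebra of discriminant $7$, and has class number one. Hence it represents $k$ primitively, say with $|\xi|^2$ odd. Then $\xi\in\z[\sqrt{-7}]$, and $\zeta=\pi\eta$ or $\bar\pi\eta$. The map $(\xi,\eta)\mapsto(2\eta,\xi)$ doubles norms in $M$. So $M$ has a vector $(\xi,\eta)$ of norm $n$ that is divisible by no odd prime. Suppose it is divisible by $2$. If $\eta=0$, first replace it by $(0,\xi/\pi)$. Now multiply $\eta$ by the power of $\pi/\bar\pi$ that makes it prime to $\bar\pi$. The resulting vector is primitive.
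\end{proof}

\begin{lem}\label{esc}
Every universal lattice has a primitive quaternary sublattice $M$ such that $M$ is universal, or $E(M^*)\subset\{10\}$, or $M$ contains $T_{10}$ primitively and $E(M^*)\subset\{4,10,15,20,40\}$.
\end{lem}

\begin{proof}
By \cite{b}, a universal lattice contains one of $207$ quaternary escalators, and all of these are universal except
\begin{gather*}
(2,3,4,0,2,0),\quad(2,4,5,2,0,2),\quad(2,5,5,2,0,2),\\
(2,5,5,0,0,0),\quad(2,5,8,4,2,0),\quad(2,5,9,2,2,0).
\end{gather*}
Their discriminants are $d=21,33,43,50,67,83$. Let $M$ be the primitive closure of the escalator. Among the six, only the one with $d=50$ has a proper integral overlattice, namely the universal lattice $\langle1,1,1,2\rangle$. So we may assume that $M$ is one of the six.

For $d=21$ we use the core $T_6$. Layer $1$ works if $8\mid n$. Layer $2$ works if $10<n\in A_{16,10}$, since $n-14\in A_{8,4}$ and $4\nmid n$.

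The other five contain $T_{10}$, and we argue as in Case 4. If $d\ne50$, then $W_1,W_2\equiv\pm2\Mod5$. Layer $1$ works for $n>4$ unless $W_1\equiv3\Mod8$. In that event $n\equiv2,3\Mod4$, so either $n\in\{10,15\}$, or $n\ge35$ and layer $2$ works. Let $d=50$. Layer $1$ works if $5\nmid n$ and $n>4$. For $n=5\nu$, take $t=1$ if $\nu\equiv0,2$, take $t=3$ if $\nu\equiv3$, and take $t=5$ if $\nu\equiv\pm1\Mod5$. This leaves only $15$, $20$, and $40$.
\end{proof}

\begin{cor}
There are exactly $146$ classes of strictly regular universal quaternary forms. A positive integer is primitively represented by every universal form if and only if it is divisible by none of $4$, $9$, $25$, and $49$.
\end{cor}

\begin{proof}
A local obstruction excludes a whole arithmetic progression. So neither the sporadic integers nor the exceptions of the lattices in \eqref{45} are locally obstructed. Exactly $39$ lattices in Table \ref{tab} have no sporadic integer, and $107+39=146$.

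A universal lattice has no squarefree exception. Hence Lemma \ref{esc}, Theorem \ref{quat}, and \cite{ju} show that all its exceptions lie in $A_{8,0}\cup A_{8,4}\cup A_{9,0}\cup A_{25,0}\cup A_{49,0}$. Each of these five progressions occurs in Table \ref{tab}.
\end{proof}

\section{Binary lattices and sums of three squares}

Let $F$ be an integral binary lattice and $\Delta=dF$. It has an obtuse superbase $\be_1,\be_2,\be_3$ (see \cite{cw}). These vectors generate $F$ and have sum zero, and the integers
$$
a=-B(\be_2,\be_3),\qquad b=-B(\be_1,\be_3),\qquad c=-B(\be_1,\be_2)
$$
are nonnegative. Thus $F$ is the lattice $X+Y+Z=0$ in $\z^3$, with
\begin{equation}\label{super}
Q=aX^2+bY^2+cZ^2,\qquad\Delta=ab+bc+ca.
\end{equation}
We name a vector by $(|X|,|Y|,|Z|)$, so that $\be_1=(0,1,1)$, $\be_2=(1,0,1)$, and $\be_3=(1,1,0)$. The $\be_i$ are primitive and represent the three nonzero classes of $F/2F$. On each class, $Q$ is constant modulo $4$. From \eqref{super} we also get
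\begin{equation}\label{short}
Q(\be_i)\le\Delta+1.
\end{equation}

We say that $\bff\in F$ {\it fits} an integer $m$ if $m-Q(\bff)\in S$, or if the following degenerate alternative holds:
\begin{itemize}
\item[$(*)$] $Q(\bff)=m$, no odd prime divides $\bff$ in $F$, the lattice $F$ represents a power of $4$, and $B(\bff,F)\subset9\z$ in case $9$ divides both $m$ and $\Delta$.
\end{itemize}
If $G$ is integral and $G^{(4^j)}$ is a sublattice of $2$-power index in $F$, then a vector that fits $m$ in $G$ fits $4^jm$ in $F$.

\begin{lem}\label{key}
Let $F'$ be a sublattice of index $2$ in $F$ containing a vector of odd norm. For every integer $m\ge\Delta$, some vector of $F$ outside $F'$ fits $m$.
\end{lem}

\begin{proof}
We use induction on $\Delta$. Label the superbase so that $F'=\z\be_3+2F$, which is the set of vectors with $Z$ even. Then $A=a+b$ is odd, and we may assume that $a$ is odd and $b$ is even. Suppose that no vector with $Z$ odd fits $m$. Put $\sigma=b+c$ and $W(X,Y,Z)=m-aX^2-bY^2-cZ^2$. From $m\ge\Delta$ we obtain
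\begin{align*}
r&=W(0,1,1)\ge(a-1)\sigma+bc\ge0,\\
r'&=W(1,0,1)=r+b-a\ge ab+bc+(a-1)(c-1)-1\ge-1.
\end{align*}
If $r=0$, then $a=1$, $bc=0$, and $m=\Delta$. So $F=\langle1\rangle\perp\z\be_1$, and $\be_1$ satisfies $(*)$. Hence $r$ is positive, and therefore bad.

\smallskip
{\it First assume that $\sigma\le3$.} If $k$ is bad, then $k-2\sigma$ or $k-6\sigma$ lies in $S$. Indeed, $k-2\sigma\in S$ unless $\sigma=2$ and $16\mid k$, and then $k-12\in S$. Since $W(0,3,3)=r-8\sigma$ and $W(0,5,5)=r-24\sigma$, it follows that $4\nmid r$. So $r\equiv7\Mod8$ and $r'$ is even.

If $r'=0$, then $b=0$, $a=r$, and $c=1$. In this case $m=\Delta+1$ and $\be_2$ satisfies $(*)$. Thus $r'=4k$ with $k$ bad. If $b=2$, then $W(1,2,1)=4(k-2)\in S$. If $b=0$, then one of $W(1,2,3)=4(k-2\sigma)$ and $W(1,4,5)=4(k-6\sigma)$ lies in $S$. Both are contradictions.

\smallskip
{\it Now assume that $\sigma\ge4$.} Then
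\begin{equation}\label{211}
W(2,1,1)=r-4a\ge(a-1)(\sigma-4)+bc-4\ge-4.
\end{equation}
If $r\equiv7\Mod8$, this number lies in $S$. Hence $r=4k$ with $k$ bad, and $k-a\equiv0,4,7\Mod8$. Also $r'$ is odd, so $r'\equiv7\Mod8$, that is, $a-b\equiv4k+1\Mod8$. This leaves two possibilities:
\begin{itemize}
\item[(I)] $4\mid k$, \ $k-a\equiv7\Mod8$, \ $4\mid b$;
\item[(II)] $k\equiv7\Mod8$, \ $a\equiv3\Mod4$, \ $b\equiv2\Mod4$.
\end{itemize}
In both, $A\equiv1\Mod8$.

Suppose that $4\mid\sigma$, so that $4\mid m$. The lattice $G=(\z\be_1+\z\,2\be_3)^{(1/4)}$ is integral of discriminant $\Delta/4$. Its sublattice $2F=G\cap F'$ contains $2\be_3$, which has odd norm $A$ in $G$. The induction hypothesis for $G$ and $m/4$ gives a contradiction. So $4\nmid\sigma$, and $\sigma\ge5$.

In case (I), the integer $U=W(2,1,3)/4=k-a-2c$ is odd and not congruent to $7$ modulo $8$. Hence $U\le-3$. On the other hand,
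$$
4U\ge(A-9)c+(a-1)(b-4)-4.
$$
If $b\ge4$, then $A\ge9$ and $U\ge-1$. So $b=0$, $a\equiv1\Mod8$, $c\ge5$, and $4U\ge(a-9)(c-4)-36$. If $a\ge33$, this forces $(a,c,U)=(33,5,-3)$ and $k=40$, which is not bad. Thus $a\le25$. Writing $k=4^j(8l+7)$, we reach the contradiction
$$
W(2^j,2^j+1,1)=4^j(32l+28-a)\in S.
$$

In case (II), put $U_1=W(0,3,3)/4=k-2\sigma$ and $U_2=W(4,1,3)/4=k-4a-2c$. They are odd, and $U_1\equiv U_2\not\equiv7\Mod8$. Hence both are at most $-3$. We have $A\ge9$ and
$$
4U_1\ge(A-9)c+(a-9)b,\qquad4U_2\ge(A-9)c+(a-1)b-16a.
$$
The first inequality gives $a\in\{3,7\}$. If $a=3$, then $b\ge6$ and $U_2\ge-9$. So $U_2\in\{-7,-5,-3\}$, and $W(2,1,3)/4=U_2+9\in S$. If $a=7$, then $4U_1\ge(A-9)(c-2)-4$, so $c\le1$. Now $k-7=U_2+21+2c\le20$ is a multiple of $8$, and it is positive by \eqref{211}. Hence $W(2,1,1)/4=k-7\in S$. This last contradiction completes the proof.
\end{proof}

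\begin{lem}\label{key2}
Let $i\ge1$, and suppose that some norm of $F$ is not divisible by $2^{2i+1}$. If $m\ge\Delta$ and $4^i\mid m$, then some vector of $F$ outside $2F$ fits $m$.
\end{lem}

\begin{proof}
Let $4^j$ be the largest power of $4$ dividing all norms of $F$. Then $j\le i$. Put $G=F^{(4^{-j})}$ and $m'=m/4^j$, so that $m'\ge4^jdG$.

If all norms of $G$ are even, then $G$ is integral and $j<i$, so $4\mid m'$. Some vector $\be$ of a superbase has $Q(\be)\equiv2\Mod4$, and $m'-Q(\be)\in S$ by \eqref{short}.

Otherwise, take $\bx\in G$ of odd norm and put $G'=\z\bx+2G$. If $G$ is integral, apply Lemma \ref{key}. If not, then $j\ge1$, and $G'$ is integral with $dG'=4dG\le m'$ and $dG'\equiv3\Mod4$. A superbase of $G'$ therefore has vectors of norms congruent to $1$ and to $3$ modulo $4$. Neither lies in $2G$. For one of them, $m'-Q(\be)\equiv1,2\Mod4$, and we conclude by \eqref{short}.
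\end{proof}

\section{Universal quinary quadratic forms}

\begin{thm}\label{quin}
A universal quinary lattice $L$ primitively represents every integer $n\ge dL$. There are infinitely many such lattices for which $dL-1$ is an exception.
\end{thm}

\begin{proof}
The lattices $\langle1,1,1,1,8k+1\rangle$ with $k\ge1$ prove the second assertion. For the first, put $D=dL$ and suppose that $D\le n\in E(L^*)$. Choose $M$ as in Lemma \ref{esc}. Then $n\in E(M^*)$, and $n$ is not squarefree. So $M$ occurs in Table \ref{tab} or in \eqref{45}, or contains $T_{10}$. In each case we find a primitive vector of norm $n$.

\smallskip
{\it Case 1: $M$ is $(1,3,3,0,0,0)$, $(2,3,5,0,0,2)$, or $(2,4,7,0,0,2)$.} Then $dM=p^2$ and $pM^\#\subset M$ for an odd prime $p$. Write $L=M+\z(\bv+\bg)$ with $\bv\in M^\#$ and $\bg\perp M$, so that $Q(\bg)=D/p^2$. Let $t\in\{1,p\}$ be the order of $\bv$ modulo $M$. Since $M$ is universal, $n-Q(t\bg)=Q(\by)$ for some $\by\in M$. A prime dividing one of the vectors $t\bg\pm\by$ in $L$ divides $t$. It cannot divide both, because $t\bg$ is primitive and $t$ is odd. So one of them is primitive.

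In the other cases, let $N=T_\delta$ be the core of $M$, and define $K$ and $\varphi$ for $N\subset L$. Then $K$ is binary, and the image of $M$ is generated by a primitive vector $\bff_1\in K$ of norm $dM/\delta$. We use Lemmas \ref{layer} and \ref{dyadic} throughout.

\smallskip
{\it Case 2: $\delta=1,2,6,9$.} For odd $\delta$ we have $4\mid n$ and $8\nmid dM$. For even $\delta$ we have $8\mid n$ and $32\nmid dM$. So Lemma \ref{key2}, with $i=1$ or $2$, applies to $F=K^{(\delta)}$ and $m=\delta n\ge\delta D=dF$. Let $\bff\notin2K$ fit $m$. If $\delta(n-Q(\bff))\in S$, then $L(\bff)$ works.

Under $(*)$, the vector $\bff$ is primitive in $K$ of norm $n$, and it suffices to show that $\varphi(\bff)=0$. For $\delta\ne9$, no nonzero class of $N^\#/N$ has integral norm. For $\delta=9$, the map $\varphi$ is onto because $F$ represents an integer prime to $3$. Since $B(\bff,K)\subset\z$, \eqref{glue} gives $\varphi(\bff)=0$.

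\smallskip
{\it Case 3: $\delta=4,8$.} Here $\delta\mid n$. If $K^{(\delta)}$ has a norm congruent to $2$ modulo $4$, then so does a vector $\be$ of a superbase. By \eqref{short} we have $Q(\be)<D$ in $K$, so $L(\be)$ works. We may thus assume that $\varphi(K)\subset\{0,\beta\}$ if $\delta=4$, and $\varphi(K)\subset\{0,\alpha,\beta,\alpha+\beta\}$ if $\delta=8$.

Suppose that $\varphi(K)\subset\{0,\beta\}$, and let $K_0=\ker\varphi=L\cap K$. Then $M$ is $(2,2,6,2,2,0)$, $(2,4,11,4,0,0)$, or $T_8\perp\langle k\rangle$ with $k=2,8,10$. So $K_0$ contains a vector of norm $20$, $40$, or $k$. Lemma \ref{key2}, with $i=\delta/4$, applies to $K_0^{(\delta/4)}$ and $m=\delta n/4$, as this lattice has discriminant at most $\delta D/4$. Let $\bff\in K_0-2K_0$ fit $m$. Under $(*)$, it is itself a primitive vector of $L$ of norm $n$. Otherwise $0<n-Q(\bff)\in V(0)$. If $\bff\notin2K$, then $L(\bff)$ works. If $\bff\in2K$, then $\varphi(\bff/2)=\beta$, and $L(\bff)$ works by Lemma \ref{dyadic}(ii) with $\gamma=0$.

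It remains to treat $\delta=8$ when the integral lattice $F=K^{(2)}$, of discriminant $D/2$, has an odd norm. Exactly one vector $\be$ of a superbase has even norm in $F$, and $\varphi(\be)\in\{0,\beta\}$. Below, $Q$ denotes the norm in $K$. If $Q(\be)$ is odd, then $n-Q(\be)$ is odd and positive, so $L(\be)$ works.

Let $Q(\be)$ be even and $dF$ odd. The other two vectors of the superbase have norms congruent to $1$ and $3$ modulo $4$ in $F$. Choose $\bff$ among them so that $u=2Q(\bff)\equiv n/4+3\Mod4$. Both $2n-u$ and $n/2-u$ are at least $-1$. If $16\mid n$, they are both congruent to $1$ or both congruent to $5$ modulo $8$. If $16\nmid n$, one of them is congruent to $3$ modulo $8$. By the description of $V(\alpha)$ and $V(\alpha+\beta)$, one of $L(\bff)$ and $L(2\bff)$ works.

Let $Q(\be)$ and $dF$ be even. Then $B(\be,F)\subset2\z$ in $F$, so $G=(\z\be+2F)^{(1/4)}$ is integral of discriminant $D/8$. Apply Lemma \ref{key} to $G$ and its sublattice $2F$, with $m=n/2$ if $\varphi(\be)=0$ and $m=n/8$ if $\varphi(\be)=\beta$. We obtain $\bff\in\be+2K$ such that $L(\bff)$, respectively $L(2\bff)$, works. Under $(*)$, the required vector is $\bff$, respectively $2\bff$.

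\smallskip
{\it Case 4: $\delta=10$.} It suffices to find a primitive $\bff\in K$ such that $W=10n-10Q(\bff)$ is positive, even, and not a square in $\q_5$. Put $F=K^{(10)}$, so that $dF=10D$. Label a superbase so that $\be_1$ has even norm $\sigma=b+c$. The vectors $(0,1,1)$, $(2,1,1)$, and $(2,1,3)$ are primitive, and they have the even norms
\begin{equation}\label{three}
\sigma,\qquad\sigma+4a,\qquad\sigma+4a+8c.
\end{equation}

Suppose that some norm of $F$ is prime to $5$. By \eqref{glue}, all norms are congruent to $0$ or $\pm2$ modulo $5$, and the vectors with norm divisible by $5$ form a sublattice of index $5$. If $5\nmid\sigma$, take $\bff=\be_1$, noting that $\sigma\le dF$ by \eqref{short} and parity. Otherwise $\sigma\ge10$ and $\sigma+4a\equiv\pm2\Mod5$. Then $a\ge2$ and $\sigma+4a\le a\sigma\le dF$, so we take $\bff=(2,1,1)$.

Suppose that $G=F^{(1/5)}$ is integral and has a norm prime to $5$. Now let $a,b,c,\sigma$ refer to $G$. We have $5\,dG=2D\le2n$, and $dG$ is even. It suffices to show that two of the numbers \eqref{three} are incongruent modulo $5$ and at most $5\,dG$, since then $\ord_5W=1$ for one of them. If $5\nmid a$, use the first two, as $\sigma+4a\le5a\sigma$. If $5\mid a$, we may assume by symmetry that $5\nmid c$, and we use the first and the third. For $a\ge5$ we have $4a+9\sigma\le5a\sigma$. For $a=0$, both $b$ and $c$ are positive and even, so $b+9c\le5bc$.

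Finally, suppose that $J=F^{(1/25)}$ is integral. Then $25\mid dM$, and $dJ=2D/125$ gives $n\ge125$. Hence $M=\langle1,2,5,10\rangle$ and $25\mid n$. The vector $\bff_1$ has norm $4$ in $J$, and its inner products in $J$ are even because $\bff_1\in L$. In a basis $\bff_1,\bff_2$, the form of $J$ is therefore $(2x+ly)^2+ky^2$, with $l\in\z$ and $k=D/250\in\z$.

Put $R_y=2n/5-ky^2$. Since $R_2-R_4=12k$, we can fix $y\in\{2,4\}$ with $\ord_5R_y\le\ord_5k$. Write $R_y=25^jR$ with $25\nmid R$. As $R_y\ge84k$, we have $R\ge84$, and $R\ge420$ if $5\mid R$. For odd $x$, the vector $x\bff_1+y\bff_2$ is primitive, and $2x+ly$ runs over a full even residue class modulo $4$. So for any $X$ in this class we can arrange $2x+ly=5^jX$, which gives the even value $W=25^{j+1}(R-X^2)$. If $5\mid R$, take $X=0$ or $10$. If $5\nmid R$, each of the pairs $\{2,6\}$ and $\{4,8\}$ contains an $X$ with $R-X^2\equiv\pm2\Mod5$. In both cases $W$ is positive and is not a square in $\q_5$.
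\end{proof}

\section{Universal quadratic forms of arbitrary rank}

Let $M$ be a lattice in Table \ref{tab}, with $P$ and $p$ as in Theorem \ref{quat}. Let $R$ be a nonempty intersection of $P$ with a residue class modulo $4$. Thus $R=P$ when $p=2$. Let $2^\kappa$ be the exponent of $M_2^\#/M_2$. The table shows the following:
\begin{itemize}
\item $\kappa\le3$, and $R$ lies in a single coset $\overline R$ of $2^{\kappa+1}\z_2$;
\item $p=2$ if $\kappa\ge2$;
\item $dM\not\equiv2\Mod4$, and $P\subset16\z$ if $8\mid dM$.
\end{itemize}
In the next two lemmas, $L=M+\z(\bv+\bg)$ is an integral quinary lattice with $\bv\in M^\#$ and $\bg\perp M$. We put $h=Q(\bg)=dL/dM$, and we call $M+t(\bv+\bg)$ {\it level} $t$.

\begin{lem}\label{level}
There is a $t\in\{1,2,4\}$ such that, over $\z_2$, every $n\in R$ is the norm of a primitive vector of level $t$, while no $n\in R$ with $n<t^2h$ is primitively represented by $L$. If $\bv\in M_2$, we can take $t=1$.
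\end{lem}

\begin{proof}
Let $\by\in M_2^\#-M_2$. In a suitable Jordan component of $M_2$ there is a $\bz$ with $B(\by,\bz)=2^j$ and $Q(\bz)\in2^i\z_2$, where $j<i\le\kappa$. By Hensel's lemma, $Q(\by+2\lambda\bz)$ takes every value in $Q(\by)+2^{j+2}\z_2$. Hence, if $t\bv\notin M_2$, the norms of the primitive vectors of level $t$ over $\z_2$ include either all of $\overline R$ or none of it.

Let $2^e$ be the order of $\bv$ modulo $M_2$. Let $t$ be the least power of $2$ below $2^e$ for which the first alternative holds, and let $t=2^e$ if there is none. If $e=3$, then for $\by=\bv$ we can take $j=0$ and $i=3$. So $Q(\bv+\lambda\bz)$ covers $Q(\bv)+2\z_2$, and as $M_2$ has a vector of odd norm orthogonal to $\bz$, we get $t=1$. Thus $t\le4$ in all cases.

If $t=4$, then level $3$ has no vector of norm $n\in R$, since level $1$ would have one of norm $n/9\in\overline R$ over $\z_2$. Level $0$ is excluded by Theorem \ref{quat}. This proves the assertion on $n<t^2h$.

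It remains to represent $n\in R$ when $t=2^e$. This is clear for $t=1$, since $M$ is universal. Let $t>1$ and $\bw=t\bv\in M_2-2M_2$. We need $\by\in M_2$ of norm $s=n-t^2h$ with $\by\not\equiv\bw\Mod{2M_2}$. If $4\mid s$, take $\by\in2M_2$. Otherwise take any $\by$ of norm $s$, and suppose that $\by\equiv\bw$. Then $tB(\bv,\bw)=Q(\bw)\equiv s\Mod4$. So $t=2$, $Q(\bw)\equiv2\Mod4$, and $M_2=\z_2\bw\perp M'$. It follows that the norms of level $1$ form a union of cosets of $4\z_2$. They include $n/4$, the norm of $\by/2+\bg$, but not $n$. Hence $16\nmid n$, and so $\ord_2dM=2$. But then $M'\simeq\langle u_1,u_2,2u_3\rangle$ with units $u_i$. This lattice represents every residue modulo $4$, so level $1$ represents $n$, a contradiction.
\end{proof}

We need the following case of \cite[Theorem 4.9]{co}. Let $J+\by$ be a coset of a quaternary $\z$-lattice $J$, with $\by\in\q J$. Then $J+\by$ represents every sufficiently large rational number that is represented by $J_\ell+\by$ for all primes $\ell$, and is primitively represented by $J_\ell+\z_\ell\by$ whenever $J_\ell$ is anisotropic.

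\begin{lem}\label{tail}
There is an absolute constant $C$ with the following property. If $t$ is as in Lemma \ref{level} and $t^2h<n\in R\cap E(L^*)$, then
$$
n=t^2h+p^{2j}k/dM
$$
for some integers $j\ge0$ and $1\le k\le C$. We can take $j=0$ unless $P$ has the form $A_{u,0}$.
\end{lem}

\begin{proof}
Put $s=n-t^2h$. For every prime $\ell$, there is a $\by_\ell\in M_\ell+t\bv$ of norm $s$. For $\ell=2$, we choose it by Lemma \ref{level} so that $\by_2+t\bg$ is primitive. For odd $\ell$, its existence is clear if $t\bv\in M_\ell$ or if $M_\ell$ contains a unimodular hyperbolic plane. Otherwise $\ell=p$ and $\ell M_\ell^\#\subset M_\ell$. Then some $\bz\in M_\ell$ has $B(t\bv,\bz)=1$ and $\ell\mid Q(\bz)$, and Hensel's lemma applies.

If $M_\ell$ is anisotropic, then $E(M^*)$ contains all multiples of a power of $\ell$, so $\ell=p$ and $P=A_{u,0}$. In that case, choose $j$ so that $p^{-j}\by_p$ is primitive in $M_p^\#$. Otherwise put $j=0$. Take $\by\in M^\#$ congruent to $p^{-j}\by_\ell$ modulo $2M_\ell$ for all $\ell$. The coset $2M+\by$ and the number $s/p^{2j}\in\frac1{dM}\z$ satisfy the local hypotheses of the quoted theorem. If $\by'\in2M+\by$ had this norm, then $p^j\by'+t\bg$ would be a vector of $L$ of norm $n$. It would be primitive in $L_2$, and hence in $L$, as $t$ is a power of $2$. So $s/p^{2j}$ is bounded in terms of the coset. Only finitely many cosets arise from Table \ref{tab}.
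\end{proof}

\begin{thm}\label{all}
There is an absolute constant $C'$ with the following property. Let $L$ be a universal lattice of rank at least $5$, and let $\mu$ be its fifth successive minimum. Then every exception of $L$ is less than $108\mu$. Moreover, either
$$
E(L^*)\subset\{4,8,12,20,24,25,40,68\},
$$
or $L$ has a primitive sublattice $M$ in Table \ref{tab}. In the latter case, every exception of $L$ lies in $P$ or is sporadic for $M$. For each $R$ as above, the least element $n_R$ of $R$ that is primitively represented by $L$ satisfies the following.
\begin{itemize}
\item[(i)] $\mu-14\le n_R\le16\mu+C'$. If $L$ is quinary, then $0\le n_R-t^2dL/dM\le C'$ for some $t\in\{1,2,4\}$.
\item[(ii)] At most $C'\log2\mu$ exceptions of $L$ in $R$ exceed $n_R$.
\item[(iii)] If $P$ is not of the form $A_{u,0}$, then no exception in $R$ exceeds $n_R+C'$.
\end{itemize}
\end{thm}

\begin{proof}
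The dichotomy follows from Lemma \ref{esc} and \cite{ju}, and in the first case there is nothing more to prove. Let $M$ be in Table \ref{tab}. Some vector $\be\in L-M$ has norm at most $\mu$. The primitive closure $L'$ of $M+\z\be$ is a universal quinary lattice with $h\le\mu$, so $dL'\le108\mu$. Theorem \ref{quin} gives the first assertion.

Apply Lemma \ref{tail} to $L'$. For $X\ge2$, the interval $(t^2h,t^2h+X]$ contains at least $X/196-1$ elements of $R$, and only $O(\log X)$ of them are exceptions. Hence $n_R\le t^2h+O(1)\le16\mu+O(1)$. If $L$ is quinary, then $L=L'$, and $n_R\ge t^2h$ by Lemma \ref{level}. A primitive vector $\be'$ of norm $n_R$ lies outside $M$, and $M$ has a basis of vectors of norm at most $14$. So $\mu\le\max(14,n_R)$, which completes (i).

Now let $t$ and $h$ refer to the primitive closure of $M+\z\be'$. By Lemma \ref{level}, $t^2h\le n_R$. So every exception in $R$ beyond $n_R$ has the shape given in Lemma \ref{tail}. Since it is less than $108\mu$, (ii) and (iii) follow.
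\end{proof}

Every initial segment of each progression occurs, because the exceptions of $M\perp\langle k\rangle$ are those of $M$ that are less than $k$. The next two examples show that (i) and (ii) are sharp.

\begin{exam}
Let $c\equiv1\Mod4$ with $c\ge9$, and let $L$ be given by
$$
x^2+y^2+\tfrac12(2z+t)^2+\tfrac12(4w+t)^2+(c-1)t^2.
$$
Here $M=\langle1,1,2,8\rangle$, $R=A_{64,0}$, and $\mu\le c$. For odd $t$, the form is congruent to $x^2+y^2+1\not\equiv0$ modulo $4$. For $t=\pm2$, it is congruent modulo $16$ to the norm of a primitive vector of $\langle1,1,2,2\rangle$ over $\z_2$, and so is not divisible by $16$. Therefore $n_R\ge16(c-1)\ge16\mu-16$.
\end{exam}

\begin{exam}
Let $c\equiv2\Mod8$ with $c\ge10$, and let
$$
L=\langle1,1\rangle\perp\begin{pmatrix}2&1&0\\1&9&3\\0&3&c\end{pmatrix}.
$$
Here $M=(1,2,9,2,0,0)$, $R=A_{8,0}$, $h=c-18/17$, and $\mu\le c$. Since $M_2$ is unimodular, $n_R=h+O(1)$. For $i\ge1$, the number $n_i=h+256^i/17$ is an integer in $R$. A vector of norm $n_i$ in level $\pm1$ would give a vector of $M^\#$ of norm $256^i/17$. As $M_2^\#\simeq\langle1,1,1,1\rangle$, repeated halving would give one of norm $4/17$. But $(M^\#)^{(17)}\simeq\langle17,17\rangle\perp\left(\begin{smallmatrix}2&1\\1&9\end{smallmatrix}\right)$ does not represent $4$. Hence every $n_i<4h$ is an exception, and at least $\log_{256}\mu-O(1)$ exceptions exceed $n_R$. For $c=10$, the integers $8$ and $24$ are exceptions, while $16$ is not.
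\end{exam}

\begin{table}[ht]
\caption{The $52$ universal quaternary forms with infinitely many exceptions}\label{tab}
\begin{center}\small
\begin{tabular}{|c|l|l|c|c|}
\hline
Core & Forms $M$ & $dM$ & $P$ & Sporadic\\ \hline\hline
$T_1$ & $(1,1,1,0,0,0)$ & $1$ & $A_{8,0}$ & \\
 & $(1,1,5,0,0,0)$ & $5$ & $A_{8,4}$ & \\
 & $(1,1,4,0,0,0)$ & $4$ & $A_{32,0}$ & \\ \hline
$T_2$ & $(1,2,c,2,0,0)$, $c=5,9,13$ & $9,17,25$ & $A_{8,0}$ & \\
 & $(1,2,2,0,0,0)$ & $4$ & $A_{16,0}$ & \\
 & $(1,2,10,0,0,0)$ & $20$ & $A_{16,8}$ & \\
 & $(1,2,8,0,0,0)$ & $16$ & $A_{64,0}$ & \\ \hline
$T_4$ & $(2,2,6,2,2,0)$ & $20$ & $A_{32,16}$ & $12$\\ \hline
$T_6$ & $(2,2,3,0,0,2)$ & $9$ & $A_{8,0}$ & \\
 & $(2,3,c,2,2,0)$, $c=5,9$ & $25,49$ & $A_{8,0}$ & \\
 & $(2,3,c,0,2,0)$, $c=6,10$ & $33,57$ & $A_{8,0}$ & \\
 & $(2,3,6,0,0,0)$ & $36$ & $A_{16,0}$ & \\
 & $(2,3,9,2,0,0)$ & $52$ & $A_{16,8}$ & \\
 & $(2,3,3,2,0,0)$ & $16$ & $A_{64,0}$ & \\
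 & $(2,3,8,0,0,0)$ & $48$ & $A_{64,48}$ & \\ \hline
$T_8$ & $(2,2,4,0,0,0)$ & $16$ & $A_{32,0}$ & \\
 & $(2,4,8,0,0,0)$ & $64$ & $A_{64,0}$ & \\
 & $(2,4,11,4,0,0)$ & $80$ & $A_{64,32}$ & $24$\\
 & $(2,4,5,0,2,0)$ & $36$ & $A_{32,0}$ & \\
 & $(2,4,c,0,2,0)$, $c=9,13$ & $68,100$ & $A_{32,0}$ & $24$\\
 & $(2,4,c,0,2,0)$, $c=2,6$ & $12,44$ & $A_{32,24}$ & \\
 & $(2,4,c,0,2,0)$, $c=10,14$ & $76,108$ & $A_{32,24}$ & $32$\\
 & $(2,4,c,4,2,0)$, $c=2,6$ & $4,36$ & $A_{32,0}$ & \\
 & $(2,4,c,4,2,0)$, $c=10,14$ & $68,100$ & $A_{32,0}$ & $24$\\
 & $(2,4,c,4,2,0)$, $c=5,9$ & $28,60$ & $A_{32,24}$ & \\
 & $(2,4,13,4,2,0)$ & $92$ & $A_{32,24}$ & $32$\\ \hline
$T_9$ & $(2,2,5,2,0,2)$, $(2,5,5,4,2,0)$ & $13,37$ & $A_{8,4}$ & \\
 & $(2,5,5,0,2,0)$, $(2,5,6,4,2,2)$ & $45,45$ & $A_{8,4}$ & \\
 & $(2,5,7,2,0,2)$ & $61$ & $A_{8,4}$ & \\
 & $(2,5,6,0,2,2)$ & $49$ & $A_{8,0}$ & $4$\\
 & $(2,5,5,4,2,2)$ & $36$ & $A_{32,0}$ & $4$\\
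 & $(2,5,6,2,0,2)$ & $52$ & $A_{32,16}$ & $4$\\ \hline
$T_{10}$ & $(2,5,6,2,2,0)$, $(2,5,9,4,2,0)$ & $53,77$ & $A_{8,4}$ & \\
 & $(2,5,9,0,2,0)$, $(2,5,10,2,2,0)$ & $85,93$ & $A_{8,4}$ & \\
 & $(2,3,5,0,0,2)$ & $25$ & $A_{25,0}$ & \\
 & $(2,5,10,0,0,0)$ & $100$ & $A_{25,0}$ & $4,20$\\ \hline
none & $(1,3,3,0,0,0)$ & $9$ & $A_{9,0}$ & \\
 & $(2,4,7,0,0,2)$ & $49$ & $A_{49,0}$ & \\ \hline
\end{tabular}
\end{center}
\end{table}

\clearpage
\begin{thebibliography}{99}

\bibitem{b} M. Bhargava, {\it On the Conway--Schneeberger fifteen theorem}, Contemp. Math. {\bf 272} (2000), 27--37.

\bibitem{bu} N. Budarina, {\it On primitively universal quadratic forms}, Lith. Math. J. {\bf 50} (2010), 140--163.

\bibitem{co} W. K. Chan and B.-K. Oh, {\it Representations of integral quadratic polynomials}, Contemp. Math. {\bf 587} (2013), 31--46; arXiv:1208.6060.

\bibitem{cw} J. H. Conway, {\it The sensual (quadratic) form}, Carus Math. Monographs {\bf 26}, Math. Assoc. America, 1997.

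\bibitem{eg0} A. G. Earnest and B. L. K. Gunawardana, {\it On locally primitively universal quadratic forms}, arXiv:2005.11268.

\bibitem{eg} A. G. Earnest and B. L. K. Gunawardana, {\it Local criteria for universal and primitively universal quadratic forms}, J. Number Theory {\bf 225} (2021), 260--280.

\bibitem{ekm} A. G. Earnest, J. Y. Kim, and N. D. Meyer, {\it Strictly regular quaternary quadratic forms and lattices}, J. Number Theory {\bf 144} (2014), 256--266.

\bibitem{ju} J. Ju, D. Kim, K. Kim, M. Kim, and B.-K. Oh, {\it Primitively universal quaternary quadratic forms}, arXiv:2202.13573.

\bibitem{ni} V. V. Nikulin, {\it Integral symmetric bilinear forms and some of their applications}, Math. USSR-Izv. {\bf 14} (1980), 103--167.

\bibitem{om} O. T. O'Meara, {\it Introduction to quadratic forms}, Springer-Verlag, 1963.

\end{thebibliography}

\end{document}
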